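\documentclass[aps,prd,a4paper,nofootinbib,amsfonts,amssymb,amsmath]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Inhomogeneous collapse of Hagedorn fluids and the threshold for a regular bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical collapse of an inhomogeneous Hagedorn fluid with semiclassical corrections at a critical density $\rho_0$, retaining pressure gradients and all nonlinear terms.
For initial data in a neighbourhood of the homogeneous ones, of size independent of $\rho_0$, we prove an asymptotically sharp criterion for the bounce to be regular.
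If the classical singularity is simultaneous to within a time of order $\rho_0^{-1/2}$ the core bounces and re-expands smoothly. Otherwise its density diverges in a shell crossing, before any shock forms.
We obtain the peak density of the regular bounces and, in closed form, the critical initial density contrast.
The homogeneous bounce is therefore nonlinearly stable, but a generic small inhomogeneity destroys it once $\rho_0$ is large enough.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous dust ball of Oppenheimer, Snyder and Datt \cite{OSD} remains the standard picture of a star that can no longer support its weight.
In general relativity it ends in a singularity, and the singularity theorems show that this is not an accident of its symmetry \cite{Penrose}.
Semiclassical models try to remove the singularity by modifying the field equations at high density.
A much studied prescription, taken from Loop Quantum Cosmology \cite{APS}, replaces the density $\rho$ with $\rho(1-\rho/\rho_0)$ and turns homogeneous collapse into a bounce \cite{BMM}.
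Malafarina \cite{Mal} applied it to a Hagedorn fluid, whose pressure
\be\label{eos}
p=\frac{k\rho}{1+k\rho/p_0}\;,\qquad 0<k\leq 1\;,\quad p_0>0\;,
\ee
saturates at high density.
He found that a homogeneous, marginally bound cloud bounces at $\rho=\rho_0$ without forming a singularity or a remnant, and proposed this solution as a model for the core of a collapsing star.

For this interpretation to hold, the bounce must survive inhomogeneities.
The question is well understood for dust, whose shells move independently.
An expansion near the center was studied in \cite{LMMB}, and the effective equations of Loop Quantum Gravity for marginally bound dust \cite{KSW} can be solved exactly \cite{GLSW}.
From this solution Fazzini, Husain and Wilson-Ewing \cite{FHW} showed that shells cross whenever their bounce times differ too much. Other dust models behave similarly \cite{dust}.
Less is known in the presence of pressure.
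Classically, pressure need not prevent shell crossing \cite{YSM}.
Semiclassically, Cafaro, Cipriani, Fazzini and Soltani \cite{CCFS} reported shell crossings for purely tangential pressures, which leave the shells decoupled, and in numerical solutions for a perfect fluid with a linear equation of state.
To our knowledge no threshold between regular and singular bounces has been proved for a perfect fluid.
The obstacle is that sound waves couple the shells, so one has to control a nonlinear wave equation, which might form shocks, over an arbitrarily large range of densities.

Here we solve this problem for nearly homogeneous cores of the fluid \eqref{eos}, with the correction applied to the mean density inside each shell.
Let $T$ be the time at which the shell enclosing the mass $F$ would reach zero radius in general relativity, and set
\be\label{X}
X=\frac{\sqrt{3\rho_0}}{2}\,\max\left|\frac{dT}{d\ln F}\right|\;.
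\ee
We prove that the bounce is regular if $X<1$ and that the density diverges if $X>1$, except in a window of width $O(\rho_0^{-1/3})$ around $X=1$.
In the regular case the density peaks, to leading order, at $\rho_0/(1-X^2)$.
The form of the criterion is the one found for marginally bound dust in \cite{FHW}.
What is new is its proof for a fluid with pressure gradients, for all density and velocity profiles in a neighbourhood that does not shrink as $\rho_0\to\infty$.
For a parabolic profile with central density $\rho_i$ the critical density contrast is
\be\label{crit}
\zeta_{\rm cr}=5\sqrt{\frac{\rho_i}{\rho_0}}\left(1+\frac{(1+k)p_0}{k\rho_i}\right)^{k/(1+k)}\;.
\ee
The solution of \cite{Mal} has $X=0$.

Section \ref{model} presents the field equations. In section \ref{hag} we write them, for the Hagedorn fluid, as a hyperbolic system that stays regular at infinite density.
In section \ref{evol} this system is solved through the bounce with bounds independent of $\rho_0$.
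The criterion and the threshold are derived in section \ref{cross}, and their implications and limits are discussed in section \ref{disc}.
Our units are such that $8\pi G=c=1$.

\section{Inhomogeneous fluid collapse}\label{model}

In comoving coordinates the metric is
\be
ds^2=-N^2dt^2+B^2dr^2+R^2d\Omega^2\;.
\ee
A dot denotes $\pa_t$ at fixed $r$, a prime denotes $\pa_r$ at fixed $t$, and $\Gamma=R'/B$.
Conservation of the energy-momentum tensor of the fluid gives
\be\label{cons}
\dot\rho=-(\rho+p)\left(\frac{\dot B}{B}+\frac{2\dot R}{R}\right)\;,\qquad \frac{N'}{N}=-\frac{p'}{\rho+p}\;,
\ee
and the mass function $F$, which vanishes at the center, obeys \cite{MS}
\be\label{mass}
F'=\rho R^2R'\;,\qquad \dot F=-pR^2\dot R\;.
\ee
In view of \eqref{cons}, these two equations are compatible when
\be\label{Gdot}
\dot\Gamma=\frac{\dot RN'}{NB}\;.
\ee
The semiclassical correction enters only in the relation between mass and geometry,
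\be\label{eff}
1-\Gamma^2+\frac{\dot R^2}{N^2}=\frac{F}{R}\left(1-\frac{\bar\rho}{\rho_0}\right)\;,\qquad \bar\rho=\frac{3F}{R^3}\;.
\ee
It defines the time scale
\be
\ep=\sqrt{3/\rho_0}\;,
\ee
and general relativity corresponds to $\ep=0$.

For a homogeneous cloud, \eqref{eff} is the effective mass relation of \cite{Mal}.
For marginally bound dust it is the equation of \cite{KSW,GLSW,FHW}, with $\ep^2$ equal to the parameter $\Delta$ of \cite{FHW}.
Both sides of \eqref{eff} are scalars, so the correction does not depend on the slicing. Covariant deformations of this kind are discussed in \cite{master}.
These two limits do not determine the model uniquely. Ours differs from that of \cite{LMMB}, and from that of \cite{CCFS} when $\Gamma\neq1$, and our results concern \eqref{eff}.
The curvature is related to the matter by
\be\label{curv}
G_{\mu\nu}u^\mu u^\nu=\frac{[F(1-\bar\rho/\rho_0)]'}{R^2R'}=\rho\left(1-\frac{2\bar\rho}{\rho_0}\right)+\frac{\bar\rho^2}{\rho_0}\;,
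\ee
where $u^\mu$ is the four-velocity of the fluid.

\section{Hagedorn phase}\label{hag}

Let $v$ be the specific volume and $e=\rho v$ the specific energy.
With the equation of state \eqref{eos} the first law reads
\be
\frac{de}{dv}=-p=-\frac{kp_0e}{p_0v+ke}\;.
\ee
We normalize $v$ by $e(0)=1$, which gives
\be\label{e}
e=\left(1+\frac{(1+k)p_0}{k\rho}\right)^{-k/(1+k)}\;.
\ee
The enthalpy $h=e+pv$ and the pressure satisfy
\be\label{pv}
h_v=vp_v\;,\qquad p_v=-\frac{kp_0^2h}{(p_0v+ke)^2}<0\;,
\ee
where the subscript denotes a derivative.
The property of the Hagedorn phase on which everything rests is that $e$, $p$ and $h$ are smooth and positive across $v=0$, with $p_v(0)\neq0$.
Infinite density is thus a regular point of the equations below.
We shall solve them allowing slightly negative $v$, and determine the sign of $v$ afterwards.

By \eqref{cons} we may choose $t$ and $r$ so that $N=1/h$ and $BR^2=r^2v$.
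As in \cite{Mal} we write $R=ra$, $F=r^3M$ and $\Gamma^2=1-r^2b$, where $a$, $M$ and $b$ are now smooth functions of $t$ and $r^2$. We also set
\be
\Theta=\frac{a^3}{M}=\frac{3}{\bar\rho}\;,\quad z=\frac{a^2\dot a}{NM}\;,\quad \beta=\frac{b}{M^{2/3}}\;,\quad q=\frac{p'}{r}\;,\quad \kappa=\Gamma N^2M^{1/3}\;,\quad K=\kappa\Theta^{4/3}\;.
\ee
A shell collapses for $z<0$ and expands for $z>0$. Equation \eqref{eff} becomes
\be\label{Theta}
\Theta-\beta\Theta^{4/3}=z^2+\ep^2\;,
\ee
which defines $\Theta(z,\beta)$ for small $\beta$. Its derivatives are $\Theta_z=2z/\omega$ and $\Theta_\beta=\Theta^{4/3}/\omega$, with $\omega=1-\frac43\beta\Theta^{1/3}$.
Equations \eqref{mass} and \eqref{Gdot} give
\be\label{aux}
\dot\Theta=Nz(3+p\Theta)\;,\qquad \dot\Gamma=-r^2N^2Mzq\;,\qquad \dot v=\frac{N(Fz)'}{r^2\Gamma}\;,
\ee
and hence the evolution equations
\begin{align}
\dot M&=-pNMz\;,\qquad \dot\beta=2z\left(\kappa q+\tfrac13Np\beta\right)\;,\label{Mb}\\
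\dot z&=Z\equiv N\left[\tfrac12(3+p\Theta)-\beta\Theta^{1/3}(2+p\Theta)\right]-Kq\;,\label{z}\\
\dot v&=N\left(ez+Mrz'/\Gamma\right)\;.\label{v}
\end{align}
Equation \eqref{z} is the time derivative of \eqref{Theta} divided by $2z$. As with the acceleration equation in cosmology, it is imposed at turning points too.
Finally, $F'=r^2e\Gamma$ and the radial derivative of $R^3=F\Theta$ give the constraints
\be\label{con}
C_1\equiv 3M+rM'-e\Gamma=0\;,\qquad C_2\equiv\Gamma(3v-\Theta e)-Mr\Theta'=0\;.
\ee
Conversely, \eqref{con} implies $R^2R'=r^2v\Gamma$, and a solution of \eqref{Theta} and \eqref{Mb}--\eqref{con} with $v>0$ solves the equations of section \ref{model}.

To include the center we regard $r$ as $|x|$ with $x\in\mathbb{R}^5$. We write $\nabla$ for the gradient at fixed $t$ and introduce the vectors
\be
\xi=\nabla z\;,\qquad m=\nabla M\;,\qquad \gamma=\nabla\beta\;.
\ee
The gradients of \eqref{Mb} and \eqref{z}, together with $\dot q=(p_v\dot v)'/r$, give
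\be\label{wave}
\dot m=f_m\;,\qquad \dot\gamma-2\kappa z\nabla q=f_\gamma\;,\qquad \dot\xi+K\nabla q=f_\xi\;,\qquad \dot q+\alpha\nabla\cdot\xi=f_q\;,
\ee
where $\alpha=-p_vNM/\Gamma>0$.
The sources $f_m$, $f_\gamma$ and $f_\xi$ are the remaining terms of the chain rule, with $\nabla v=xq/p_v$, and they contain no derivatives.
In the last equation we used $C_1=0$ to rewrite the term $ez'/r$. This produces $z''+4z'/r=\nabla\cdot\xi$ and leaves
\be
f_q=\frac{p_vN}{\Gamma}\left(2m-\frac{M\nabla\Gamma}{\Gamma}\right)\cdot\xi+\left(\frac{(p_vN)_v}{p_vN}\dot v-Npz\right)q\;,
\ee
which is again a smooth function of $x$ and the unknowns.
The system \eqref{Mb}--\eqref{v}, \eqref{wave} is symmetrizable hyperbolic. Indeed the pair $(q,\xi)$ describes sound waves of coordinate speed $c=\sqrt{\alpha K}$, while the combination $K\dot\gamma+2\kappa z\dot\xi$ and all the other equations are free of spatial derivatives.

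This enlarged system preserves the constraints.
If we write them with $rM'=x\cdot m$ and $r\Theta'=x\cdot(\Theta_z\xi+\Theta_\beta\gamma)$, and use \eqref{aux}, $\nabla N=-N^2vxq$ and $\nabla(pN)=eN^2xq$, we find
\be\label{Cdot}
\dot C_1=-pNzC_1\;,\qquad \dot C_2=0\;.
\ee
The differences $\nabla z-\xi$, $\nabla M-m$, $\nabla\beta-\gamma$ and $\nabla v-xq/p_v$ then obey, by the construction of \eqref{wave}, a homogeneous linear system of ordinary differential equations along each shell. They vanish if they vanish initially.

The free initial data are two smooth functions $u=(u_1,u_2)$ of $r^2$,
\be
\rho(0,r)=\rho_i+u_1\;,\qquad b(0,r)=u_2\;,\qquad 0\leq r\leq r_0\;.
\ee
The constraints give $M=\int_0^1y^2(e\Gamma)(yr)\,dy$ and $a^3=3\int_0^1y^2(v\Gamma)(yr)\,dy$, and $z$ is the negative root of \eqref{Theta}.
The same $u$ thus defines a solution for every small $\ep\geq0$, and $u=0$ is the model of \cite{Mal}.
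We write $\delta=\|u\|$ for the norm of $u$ in $C^{s_0}$, where $s_0$ is a sufficiently large integer independent of $\ep$.

\section{Evolution through the bounce}\label{evol}

Different shells bounce at different times, so radial derivatives at fixed $t$ become large as $\ep\to0$.
We remove this difficulty by taking $z$ itself as the time coordinate.
This is possible near the homogeneous solution, where $Z=N(3+p\Theta)/2>0$.
We call the new coordinate $\tau$, write $\pa$ for the gradient at fixed $\tau$, and put $\la=\sqrt{\tau^2+\ep^2}$. Then
\be\label{frame}
\pa_t=Z\pa_\tau\;,\qquad \nabla=\pa+\xi\,\pa_\tau\;,\qquad \pa_\tau t=1/Z\;,\qquad \pa t=-\xi/Z\;.
\ee
In these coordinates $t$ is an unknown, and the last relation, $\nabla t=0$, replaces $\nabla z=\xi$ as a constraint.
The constraints propagate as before, because the commutator $[Z\pa_\tau,\nabla]=(\dot\xi-\nabla Z)\pa_\tau$ is linear in them.

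We follow a core $r\leq r_c$ up to an arbitrary fixed value $\tau_2>0$ in the expanding phase.
Let $c_0(\tau)$ be the value of $c/Z$ on the classical homogeneous solution. It behaves as $|\tau|^{4/3}$ near $\tau=0$.
We work in the region
\be
\cD:\qquad t\geq0\;,\quad \tau\leq\tau_2\;,\quad r\leq r_b(\tau)\equiv r_c-\ep\tau-2\int_0^\tau c_0\,d\tilde\tau\;.
\ee
The radii $r_c$ and $r_0$ are any numbers such that, for $\ep=0$, $r_b(\tau_2)>0$ and $r_b(-\sqrt{3/\rho_i})<r_0$.
We shall see that sound cannot enter $\cD$ through its boundary, so a smooth solution in $\cD$ is determined by $u$ whatever the envelope of the star may be.
From now on $k$, $p_0$, $\rho_i$, $r_c$, $r_0$ and $\tau_2$ are fixed, and $\delta$ and $\ep$ are small independently of each other.
Constants $C$, and those implied by $O(\cdot)$, do not depend on $u$ or $\ep$.

We use the standard theory of quasilinear symmetrizable hyperbolic systems \cite{Kato}.
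Smooth solutions exist locally, are unique in the domain of dependence, and continue as long as they remain bounded in $C^1$ with values in a compact subset of the domain of hyperbolicity. On compact regions they depend smoothly on data and parameters, with a finite loss of derivatives.
Fix $\tau_1$ with $-\sqrt{3/\rho_i}<\tau_1<0$.
Between $t=0$ and $\tau=\tau_1$ the equations are regular even for $\ep=0$. There the solution exists, depends smoothly on $u$ and $\ep^2$, and is within $O(\delta)$ of the homogeneous one, so that $v>0$.
It remains to treat $\tau_1\leq\tau\leq\tau_2$, where the sound speed degenerates as $\ep\to0$.

\subsection{Structure of the equations}

Let $Y=(M,\beta,\xi,m,q,\gamma)$. The homogeneous solution is $Y_H=(e/3,0,\dots,0)$, with $v$ given by $3v=\la^2e(v)$.
We consider $|Y-Y_H|\leq\eta$ for a small fixed $\eta$.
We write $\cO_j$ for $\la^j$ times a function of $(x,Y,\la^{1/3},\tau/\la)$ that is smooth up to $\la=0$ and has no other dependence on $\ep$.

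By \eqref{Theta}, $\Theta=\la^2g(\beta\la^{2/3})$ with $g$ smooth and $g(0)=1$.
The constraint $C_2=0$ reads
\be\label{valg}
3v-\Theta e(v)=\frac{M}{\Gamma\omega}\,x\cdot\left(2\tau\xi+\Theta^{4/3}\gamma\right)\;.
\ee
The derivative of the left side with respect to $v$ is $3+p\Theta>0$.
After division by $\la$, the implicit function theorem therefore gives $v=\cO_1$.
By \eqref{pv} we have $p=p_0+\cO_1$, $N=1+\cO_2$ and $\nabla N=\cO_1$.
Consequently $f_m$, $f_\gamma$ and $f_q$ are $\cO_0$, while
\be\label{Z0}
Z=Z_0+\cO_2\;,\qquad f_\xi=(\pa_zZ_0)\,\xi+(\pa_\beta Z_0)\,\gamma+\cO_1\;,\qquad Z_0(z,\beta)=\tfrac32-2\beta\Theta^{1/3}\;.
\ee
Here $\pa_zZ_0=\cO_{-1/3}$ and $\pa_\beta Z_0=-2\la^{2/3}+\cO_{4/3}$.

Inserting \eqref{frame} into \eqref{wave} we obtain
\begin{align}
(Z^2-c^2|\xi|^2)\,\pa_\tau q&=Z(f_q-\alpha\,\pa\cdot\xi)-\alpha\,\xi\cdot(f_\xi-K\pa q)\;,\nonumber\\
Z\pa_\tau\xi&=f_\xi-K(\pa q+\xi\pa_\tau q)\;,\\
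Z\pa_\tau\gamma&=f_\gamma+2\kappa\tau(\pa q+\xi\pa_\tau q)\;.\nonumber
\end{align}
With $v$ eliminated by \eqref{valg}, $Y$ thus solves a closed system
\be\label{sys}
\pa_\tau Y=\cF(Y)\equiv A^j\pa_jY+f\;,\qquad A^j=\cO_0\;,\quad f=\cO_{-1/3}\;.
\ee
Because of \eqref{Cdot}, a $C^1$ bound for $Y$ is enough to continue the full solution, including $v$ and $t$.
Now introduce the weights
\be
\Lambda Y=\left(M,\;\beta,\;\xi,\;\la m,\;\la^{4/3}q,\;\la^{5/3}\gamma\right)\;.
\ee
Since $K=\cO_{8/3}$ and the right sides of \eqref{Mb} contain a factor $\tau$, we have $\Lambda A^j=\cO_1$.
Every component of $\Lambda f$ is also $\cO_1$, except for the $\xi$ component, which by \eqref{Z0} is
\be\label{bad}
-\tfrac43\la^{2/3}\gamma+\phi\,\xi+\cO_1\;,\qquad \phi=\pa_zZ_0/Z_0=\cO_{-1/3}\;.
\ee
It is essential that the first coefficient does not depend on $x$ or $Y$, and that $\phi$ depends on no unknown other than $\beta$.

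For a variation $W=(W_M,W_\beta,W_\xi,W_m,W_q,W_\gamma)$ we define the energy density
\be
\cE(W)=W_M^2+W_\beta^2+\la^2|W_m|^2+Z|W_\xi|^2+2KW_q\,\xi\cdot W_\xi+\frac{ZK}{\alpha}W_q^2+\frac{|KW_\gamma+2\kappa\tau W_\xi|^2}{\la^2}\;.
\ee
For small $\eta$ this is a uniformly positive quadratic form in $\Lambda W$ with coefficients in $\cO_0$.
Let the coefficients be evaluated on a solution with $\|Y-Y_H\|_{C^1}\leq\eta$.
Then $|\pa_\tau Y|\leq C\la^{-1/3}$ by \eqref{sys}, so their $\tau$ derivatives are $O(1/\la)$, as are the logarithmic derivatives of the weights.
Suppose that $\pa_\tau W=A^j\pa_jW+G$.
We multiply the principal parts of the last two equations in \eqref{wave} by $2W_\xi$ and $2KW_q/\alpha$, and use the cancellation of $\nabla q$ in $K\dot\gamma+2\kappa z\dot\xi$. This gives
\be\label{en}
\pa_\tau\cE+\pa\cdot(2KW_qW_\xi)\leq\frac{C}{\la}\cE+C\cE^{1/2}|\Lambda G|\;.
\ee
The flux is bounded by $c\,\cE/(Z-c|\xi|)$.
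The factor $c/(Z-c|\xi|)$ is $\la^{4/3}$ times a positive function in $\cO_0$, and on $Y_H$ it equals $c_0+O(\ep^{4/3})$.
For small $\eta$ and $\ep$ it is therefore smaller than $2c_0+\ep=|dr_b/d\tau|$.
Hence the boundary of $\cD$ contributes with a favourable sign when \eqref{en} is integrated.

\subsection{Uniform stability}

Let $\|\cdot\|_s$ be the Sobolev norm $H^s$ on the ball $|x|\leq r_b(\tau)$, and recall that $H^5\subset C^2$ in five dimensions.
We shall use the following estimate three times.

{\it There is an integer $\ell$ such that, for every $s\geq\ell+5$ and every $L$, there are constants $\sigma_0$ and $C$, independent of $\ep>0$, with the following property.
Let $Y_*$ be defined for $\tau_1\leq\tau\leq\tau_e$, where $\tau_e\leq\tau_2$, with $\|Y_*\|_{s+1}\leq L$ and $\|Y_*-Y_H\|_{C^1}\leq\eta/2$. Put $\cR=\pa_\tau Y_*-\cF(Y_*)$, and let $Y(\tau_1)$ be smooth data with
\be
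\sigma\equiv\|Y(\tau_1)-Y_*(\tau_1)\|_s+\int_{\tau_1}^{\tau_e}\|\cR\|_s\,d\tau\leq\sigma_0\;.
\ee
Then the solution $Y$ of \eqref{sys} exists up to $\tau_e$ and satisfies}
\be\label{stab}
\|Y-Y_*\|_{s-\ell}\leq C\sigma\;.
\ee

The proof adapts two known devices.
During contraction the highest norm is allowed to grow and the lower norms are recovered by integration, as in work on shocks and on cosmological singularities \cite{descent}.
During expansion an approximate solution of high order is subtracted, as in the theory of weakly hyperbolic equations \cite{Oleinik}.

We may assume $\|Y-Y_H\|_{C^1}\leq\eta$, since for small $\sigma_0$ the bound \eqref{stab} improves this assumption and the solution then continues.
The difference $W=Y-Y_*$ obeys
\be\label{W}
\pa_\tau W=A^j(Y)\pa_jW+[A^j(Y)-A^j(Y_*)]\pa_jY_*+f(Y)-f(Y_*)-\cR\;.
\ee
Apply a spatial derivative $\pa^I$ of order $|I|\leq s$, and let $G_I$ be everything on the right except $A^j(Y)\pa_j\pa^IW$.
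As $W$ is bounded in $C^1$, the Moser product and commutator inequalities \cite{Kato} bound the contribution of a coefficient in $\cO_j$ by $C\la^j\|W\|_s$.
From $\Lambda A^j=\cO_1$ and \eqref{bad} we get
\be
\|\Lambda G_I\|_0\leq\tfrac43\la^{2/3}\|\pa^IW_\gamma\|_0+C\la^{-1/3}\|(W_\beta,W_\xi)\|_s+C\la\|W\|_s+C\|\cR\|_s\;.
\ee
Let $E_s^2=\sum_{|I|\leq s}\int\cE(\pa^IW)\,dx$, so that $\|W\|_s\leq C\la^{-5/3}E_s$. Then \eqref{en} gives
\be\label{top}
\frac{dE_s}{d\tau}\leq\left(\frac{\nu}{\la}+C\la^{-2/3}\right)E_s+C\|\cR\|_s\;.
\ee
The constant $\nu$ comes only from \eqref{en} and from the first term of \eqref{bad}, which produces no commutator. It is therefore independent of $s$ and $L$.
The term $\la^{-2/3}$ is integrable uniformly in $\ep$.
Estimating \eqref{W} directly we also have
\be\label{low}
\frac{d}{d\tau}\|W\|_j\leq C\la^{-1/3}\|W\|_{j+1}+\|\cR\|_j\;,\qquad 5\leq j<s\;.
\ee
Choose an integer $n$ such that $\mu\equiv(2n-1)/3\geq\nu+5/3$, and set $\ell=2n+1$.

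For $\tau\leq0$, $\la$ is comparable with $|\tau|+\ep$, and \eqref{top} gives $E_s\leq C\sigma\la^{-\nu}$. Hence $\|W\|_s\leq C\sigma\la^{-\mu}$.
Each integration of \eqref{low} loses one derivative and gains a factor $\la^{2/3}$.
After $n-1$ steps we have $\|W\|_{s-n+1}\leq C\sigma\la^{-1/3}$, and one more step gives
\be\label{contr}
\|W\|_{s-n}\leq C\sigma\;,\qquad \tau\leq0\;.
\ee

For $\tau\geq0$ define $Y_0=Y_*$ and $Y_{j+1}(\tau)=Y(0)+\int_0^\tau\cF(Y_j)\,d\tilde\tau$.
By \eqref{contr}, $\|Y_1-Y_0\|_{s-n}\leq C\sigma$. Since $\la\geq\tau$, induction using \eqref{sys} gives
\be
\|Y_{j+1}-Y_j\|_{s-n-j}\leq C\sigma\tau^{2j/3}\;,\qquad 0\leq j\leq n\;.
\ee
Thus $Y_{n+1}$ is within $C\sigma$ of $Y_*$ in $H^{s-\ell+1}$ and agrees with $Y$ at $\tau=0$. Its residual $\cF(Y_n)-\cF(Y_{n+1})$ is at most $C\sigma\tau^\mu$ in $H^{s-\ell}$.
We apply \eqref{top} at order $s-\ell$, with $Y_{n+1}$ in place of $Y_*$, and find
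\be
\|Y-Y_{n+1}\|_{s-\ell}\leq C\sigma\la^{-5/3}\int_0^\tau\left(\frac{\tau}{\tilde\tau}\right)^\nu\tilde\tau^{\,\mu}\,d\tilde\tau\leq C\sigma\;.
\ee
This completes the proof of \eqref{stab}.

As a first application take $Y_*=Y_H$. The solution then exists on all of $\cD$, and
\be\label{bound}
\|Y-Y_H\|_s\leq C\delta
\ee
for any prescribed $s$, provided $s_0$ is large enough.
By \eqref{Z0}, $\pa_\tau t=2/3+\cO_{2/3}$, and on $Y_H$ this quantity does not depend on $x$. Therefore
\be\label{tb}
|\pa_\tau\pa t|\leq C\delta\la^{2/3}\;,\qquad |\pa t|+|\pa^2t|\leq C\delta\;.
\ee

\subsection{Classical limit}

We now compare the solutions $Y^\ep$ and $Y^{\tilde\ep}$ with the same $u$, for $0<\tilde\ep<\ep$ and $\tau\leq0$. Here $\la$ refers to $\ep$.
The domain of $Y^\ep$ contains that of $Y^{\tilde\ep}$, and we use $Y^\ep$ as an approximate solution of the system with parameter $\tilde\ep$.
The data at $\tau_1$ differ by $O(\ep^2)$.
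Differentiation with respect to $\ep^2$ maps $\cO_j$ into $\cO_{j-2}$. The residual is therefore $O(\ep^2|\tau|^{-7/3})$ for $|\tau|\geq\ep$, and it is $O(|\tau|^{-1/3})$ for $|\tau|\leq\ep$.
Taking $\tau_e=\tau$ in \eqref{stab} we obtain
\be\label{lim}
\|Y^\ep(\tau)-Y^{\tilde\ep}(\tau)\|_{C^2}\leq C\ep^2\la^{-4/3}\leq C\ep^{2/3}\;.
\ee
Hence $Y^\ep$ converges to the solution of general relativity, uniformly up to $\tau=0$.

In the classical solution $\Theta$, and with it $R$, vanishes at $\tau=0$. So $T(r)=t|_{\tau=0}$ is the classical singularity curve.
If classical shells cross earlier, $T$ refers to the continuation through $v=0$ constructed above, as is customary for dust.
For $\ep>0$ the same expression defines the bounce curve $T_\ep(r)$.
By \eqref{lim} and $\pa_\tau t=2/3+\cO_{2/3}$, the values of $\pa_\tau\pa t$ in the two solutions differ by $O(\ep^2\la^{-4/3})$. Integrating in $\tau$ we find
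\be\label{TT}
T_\ep'=T'+O(\ep^{5/3})\;.
\ee
The error is small compared with $\ep$, which will allow us to decide the semiclassical outcome from the classical solution.

\section{Shell crossing}\label{cross}

Since $\rho=e/v$ and $R^2R'=r^2v\Gamma$, the only way in which the solution just constructed can be singular is that $v$ vanishes.
Define, for $r\leq r_c$,
\be
\chi(r)=\frac{3M}{2\Gamma}\,rT'=\frac32\frac{dT}{d\ln F}\;,\qquad X=\frac1\ep\max_{r\leq r_c}|\chi|\;,
\ee
where $M$, $\Gamma$ and $F$ are evaluated at the classical singularity. There $e=1$ and $\dot F=0$, so that $dF/dr=r^2\Gamma$.
This $X$ is the quantity \eqref{X}. By \eqref{tb}, $\chi$ and its Lipschitz constant are $O(\delta)$.

We now evaluate $v$ from \eqref{valg}.
Write $e=1-\tilde pv$, where $\tilde p>0$ is the mean of $p$ between $0$ and $v$, and let $\hat r=\min(r,r_c)$, so that $r-\hat r=O(|\tau|\la)$ in $\cD$.
Equations \eqref{frame} and \eqref{tb} give
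\be
x\cdot\xi=-Z\left[\hat r\,T_\ep'(\hat r)+O(\delta|\tau|\la^{2/3})\right]\;.
\ee
By \eqref{bound}, both $\Theta-\la^2$ and $\Theta^{4/3}x\cdot\gamma$ are $O(\delta\la^{8/3})$. Hence
\be\label{v1}
\frac{(3+\tilde p\Theta)v}{\la^2}=1-\frac{2\tau}{\la^2}\frac{MZ}{\Gamma\omega}\,\hat r\,T_\ep'(\hat r)+O(\delta\la^{2/3})\;.
\ee
By \eqref{Mb}, \eqref{Z0} and \eqref{lim}, the factor $MZ/(\Gamma\omega)$ differs by $O(\la^{2/3})$ from the value of $3M/(2\Gamma)$ at the classical singularity of the shell $\hat r$.
Using also \eqref{TT} and $|\tau|/\la^2\leq1/\ep$, we arrive at
\be\label{key}
\frac{(3+\tilde p\Theta)v}{\la^2}=1-\frac{2\tau\chi(\hat r)}{\tau^2+\ep^2}\left[1+O(\la^{2/3})\right]+O(\delta\la^{2/3}+\ep^{2/3})
\ee
for $\tau_1\leq\tau\leq\tau_2$.

Suppose first that $X\leq1$. The error inside the square bracket then contributes $O(\ep\la^{-1/3})=O(\ep^{2/3})$.
For $\la\geq4\ep$ we have $2|\tau\chi|/\la^2\leq1/2$, so the right side of \eqref{key} exceeds $1/4$. Thus $v>0$ and $\rho\leq\rho_0/4+O(1)$ in this range.
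For $\la\leq4\ep$, \eqref{key} gives $v=O(\ep^2)$ and
\be\label{dens}
\frac{\rho_0}{\rho}=\frac{3v}{\ep^2e}=1-\frac{\chi^2}{\ep^2}+\frac{(\tau-\chi)^2}{\ep^2}+O(\ep^{2/3})\;.
\ee
In this range $r_b=r_c+O(\ep^2)$, so the motion of the boundary changes the maximum of $|\chi|/\ep$ only by $O(\ep)$.
The minimum of \eqref{dens} is therefore $1-X^2+O(\ep^{2/3})$, and it is positive if $X\leq1-C\ep^{2/3}$ with $C$ large enough.

Suppose next that $X>1$, with no upper bound on $X$. Take a shell on which $|\chi|$ is largest, displaced inward by $O(\ep^2)$ if necessary, and set $\tau=\ep\,{\rm sgn}\,\chi$.
The right side of \eqref{key} becomes $1-X[1+O(\ep^{2/3})]+O(\ep^{2/3})$, which is negative if $X\geq1+C\ep^{2/3}$.
There is then a first value $\tau_*\leq\ep$ at which $v$ vanishes.
This cannot happen at the center, where \eqref{valg} gives $(3+\tilde p\Theta)v=\Theta>0$.

We have thus proved our main result.
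{\it There are positive constants $\delta_0$, $\ep_0$ and $C$ such that the following holds for all $\|u\|\leq\delta_0$ and $0<\ep\leq\ep_0$.
\begin{itemize}
\item[(i)] If $X\leq1-C\ep^{2/3}$, the solution is smooth, with finite density, on all of $\cD$. Each shell that remains in $\cD$ bounces once and re-expands, and the maximum density satisfies
\be\label{peak}
\frac{\rho_0}{\rho_{\rm max}}=1-X^2+O(\ep^{2/3})\;.
\ee
\item[(ii)] If $X\geq1+C\ep^{2/3}$, the solution is smooth for $\tau<\tau_*$, where $\tau_*\leq\ep$. As $\tau\to\tau_*$, which takes a finite proper time, $R'\to0$ and $\rho\to\infty$ on a shell of positive area radius.
\end{itemize}}
In case (ii) the mean density stays finite. By \eqref{curv} the curvature diverges together with $\rho$, unless the crossing occurs exactly at $\bar\rho=\rho_0/2$.

It remains to relate $\chi$ to the initial data.
Let $u$ and $w$ be two small perturbations, and let $Y_L$ be the solution linearized around $Y_H$ in the direction $w$.
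As a limit of difference quotients, $Y_L$ inherits the bound $C\|w\|$ from \eqref{bound}.
Put $Y_*=Y[u]+Y_L$ and $Q=\|w\|(\|u\|+\|w\|)$.
By Taylor's formula the residual of $Y_*$ is $O(\la^{-1/3}Q)$, and its distance from $Y[u+w]$ at $\tau_1$ is $O(Q)$.
Then \eqref{stab} gives $Y[u+w]-Y[u]-Y_L=O(Q)$ in $C^2$, uniformly in $\tau$ and $\ep$. The same follows for $t$ by integrating $\pa_\tau t=1/Z$.
We let $\ep\to0$ at fixed $\tau<0$, and then $\tau\to0$. Since $M=1/3$ and $\Gamma=1$ at the homogeneous singularity, the result is
\be\label{lin}
\chi[u+w]-\chi[u]=\chi_L[w]+O\big(\|w\|(\|u\|+\|w\|)\big)\;,\qquad \chi_L=\tfrac12rT_L'\;,
\ee
where $T_L$ is the first-order shift of the classical singularity.

To compute $T_L$ we set $\ep=0$ and introduce the time delay $\psi=-\Theta_L/\dot\Theta$, where $\Theta_L$ and $v_L$ are first-order perturbations at fixed $t$.
The derivative of $N(3+p\Theta)$ with respect to $v$ is $N^2p_v(\Theta e-3v)$, which vanishes on the homogeneous solution.
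Hence \eqref{Theta} and the first of \eqref{aux} give $\dot\psi=\beta\Theta^{1/3}/2=ab/(2M)$.
The linearized constraint $C_2=0$ gives $v_L=-NMz(3\psi+r\psi')$.
Inserting $q=p_vv_L'/r$ into $\dot b=2N^2Mzq$ we obtain
\be\label{psi}
\pa_t\left(\frac{M}{a}\dot\psi\right)=\frac{M}{a}\,c^2\left(\psi''+\frac4r\psi'\right)\;.
\ee
The perturbation of $t$ at fixed $\tau$ is $\psi+\beta\Theta^{4/3}/\dot\Theta=\psi+O(|\tau|^{5/3})$. Therefore $T_L$ is the limit of $\psi$ at the singularity.

Consider now data $\zeta w$ with a fixed profile $w$ such that $\chi_L[w]\not\equiv0$. By \eqref{lin},
\be
X=\frac{|\zeta|}{\zeta_{\rm cr}}\,[1+O(\zeta)]\;,\qquad \zeta_{\rm cr}=\frac{\ep}{\max|\chi_L[w]|}\;.
\ee
It follows that, for small $\ep$, {\it the bounce is regular for $|\zeta|\leq(1-C\ep^{2/3})\zeta_{\rm cr}$ and singular for $(1+C\ep^{2/3})\zeta_{\rm cr}\leq|\zeta|\leq\zeta_0$}, where $C$ and $\zeta_0>0$ depend on $w$ but not on $\ep$.

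The threshold can be found explicitly for the marginally bound parabolic profile
\be\label{par}
\rho(0,r)=\rho_i\left(1-\zeta\frac{r^2}{r_c^2}\right)\;,\qquad b(0,r)=0\;.
\ee
To first order the initial mean density is $\rho_i(1-\frac35\zeta r^2/r_c^2)$, and on the homogeneous solution $\dot\rho=\rho\sqrt{3\rho}/e$. Thus
\be
\psi(0,r)=\frac{3\zeta e(\rho_i)}{5\sqrt{3\rho_i}}\,\frac{r^2}{r_c^2}\;,\qquad \dot\psi(0,r)=0\;.
\ee
For a quadratic $\psi$ the right side of \eqref{psi} does not depend on $r$, so the solution is $\psi(0,r)$ plus a function of $t$.
Hence $\chi_L=\psi(0,r)$. Equating its value at $r_c$ to $\ep$ gives $\zeta_{\rm cr}=5\sqrt{\rho_i/\rho_0}/e(\rho_i)$, which by \eqref{e} is the formula \eqref{crit}.
As a check, for $p_0\to0$ it becomes $5\sqrt{\rho_i/\rho_0}$. This is what the dust condition, Eq.~(47) of \cite{FHW}, gives for this profile to leading order.

Equation \eqref{lin} also shows that the singular outcome is generic.
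The set of $u$ with $\chi[u]\equiv0$ is closed.
For small $\delta_0$ it has empty interior, because adding to such a $u$ a small nonzero multiple of the perturbation in \eqref{par} makes $\chi$ nonzero.
Therefore {\it for an open and dense set of data in the ball $\|u\|<\delta_0$, the density diverges for all sufficiently large $\rho_0$}.

\section{Discussion}\label{disc}

We have determined when the semiclassical bounce of a Hagedorn fluid survives small spherical inhomogeneities.
Since $\chi=O(\delta)$, every perturbation smaller than a fixed multiple of $\rho_0^{-1/2}$ leads to a regular bounce and re-expansion.
The solution of \cite{Mal} is thus nonlinearly stable on $\cD$, and \eqref{crit} shows that the exponent $1/2$ cannot be improved.
The absence of a remnant is stable as well, because $\dot z$ is bounded away from zero and no shell can remain at its turning point.

The margin of stability is, however, extremely narrow.
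For $k=1/3$, $\rho_i=p_0=10^{14}\,{\rm g/cm^3}$ and $\rho_0=10^{94}\,{\rm g/cm^3}$, formula \eqref{crit} gives $\zeta_{\rm cr}\approx7\times10^{-40}$.
Pressure raises the threshold above its dust value only by the factor $1/e(\rho_i)$, which is independent of $\rho_0$.
The reason is that the correction limits the mean density and not the local one, while a Hagedorn fluid can be compressed to zero volume with finite work.
Apart from the explicit expression \eqref{e}, we used only that $e(v)$ is smooth and positive across $v=0$, with $p>0$ and $p_v<0$. The results therefore hold for every equation of state with these properties.

Our analysis is restricted to spherical symmetry, to nearly homogeneous cores and to the field equation \eqref{eff}.
We have not evaluated $\delta_0$, $\ep_0$ or $C$, and we have not decided the outcome inside the window $|X-1|<C\ep^{2/3}$.
The estimates are not uniform as $p_0\to\infty$, so they do not cover the linear equation of state studied numerically in \cite{CCFS}.
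Nor do they describe the envelope, or the physical evolution after the shells cross, for which weak solutions and thin shells have been proposed in the case of dust \cite{FHW,BF}.
They do show that, in this model, some such prescription is needed even for a core whose departure from homogeneity is far too small to have any classical significance.

\end{document}
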